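\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bv}{\mathbf v}
\newcommand{\bg}{\mathbf g}
\newcommand{\bx}{\mathbf x}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title[Sharp convergence of accelerated WaveHoltz]{Sharp Convergence of the
Krylov-Accelerated WaveHoltz Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

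\begin{abstract}
Garcia, Appel\"o and Runborg proved that the WaveHoltz iteration converges for
one-dimensional Helmholtz problems with impedance boundary conditions. We show
that under their hypotheses it can need a number of steps that is exponential in
the frequency $\omega$, and we determine the worst-case convergence of its
GMRES-accelerated form in every dimension $d$. After $n\ge\omega^d$ steps the
relative error is at most $(C\omega^d/n)^{n/d}$, at every frequency and however
strongly waves are trapped. This holds for bounded measurable coefficients if
$d=1$, and for Lipschitz coefficients on Lipschitz domains if $d\ge2$. For
bounded measurable coefficients and mixed boundary conditions in any dimension,
a corresponding bound holds outside a small set of frequencies. Finally, we
construct smooth media in which every Krylov method obeys a matching lower
bound, so the iteration count is optimal in both the frequency and the
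tolerance.
\end{abstract}

\maketitle

\section{Introduction}
We study a time-domain iterative method for the Helmholtz equation
\begin{equation}\label{eq:helm}
\nabla\cdot(a(x)\nabla u)+\omega^2u=f(x),\qquad x\in\Omega\subset\R^d,
\end{equation}
where $a=c^2$ is the square of the sound speed or, more generally, a positive
definite matrix. The WaveHoltz iteration of Appel\"o, Garcia and Runborg
\cite{AGR} solves the associated wave equation over one period, filters the
solution in time, and takes the result as new initial data. Its fixed point
satisfies a linear system, which in practice is solved by a Krylov method.

For energy conserving boundary conditions the analysis in \cite{AGR} rests on an
eigenfunction expansion. Impedance conditions destroy this structure. Garcia,
Appel\"o and Runborg \cite[Theorem 2.8]{GAR} nevertheless proved convergence in
$H^1\times L^2$ for $d=1$, when $c$ is bounded above and below and constant near
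the endpoints, and $f$ is compactly supported. Their theorem does not bound the
number of iterations in terms of $\omega$. Nor does it address GMRES, which they
recommend for these problems.

In this paper we extend that theorem to all dimensions and make it
quantitative. Our main result, Theorem~\ref{thm:main}, is that the error $e_n$
of the GMRES-accelerated iteration satisfies
\begin{equation}\label{eq:main}
\|e_n\|_X\le\Big(\frac{C\omega^d}{n}\Big)^{n/d}\|e_0\|_X,\qquad n\ge\omega^d,
\end{equation}
for all $\omega\ge1$, where $X$ is $H^1\times L^2$ with its natural
$\omega$-weighted norm. The coefficient may be any bounded measurable one if
$d=1$ and any Lipschitz one if $d\ge2$. There is no nontrapping condition and no
assumption on the size of the Helmholtz solution operator. In particular, in the
setting of \cite{GAR}, GMRES reaches a fixed tolerance in $O(\omega)$ steps,
while the fixed point iteration can need exponentially many
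(Proposition~\ref{prop:plain}). Theorem~\ref{thm:most} covers bounded measurable
coefficients in all dimensions at most frequencies. Theorem~\ref{thm:lower}
shows that no Krylov method can improve \eqref{eq:main}, apart from the value of
$C$. All these statements concern the continuous iteration, so they do not come
from counting the unknowns of a discretization.

The convergence theory has developed in several directions since \cite{GAR}.
Rotem, Runborg and Appel\"o \cite{RRA} prove convergence of the fixed point
iteration for stable semi-discretizations in any dimension. Their estimate
involves the distance from $\pm i\omega$ to the spectrum and the condition
number of an eigenvector matrix. They argue that $O(\omega)$ steps suffice
without trapping, and note that trapping can bring eigenvalues exponentially
close to the imaginary axis. Runborg and Backman \cite{RB} obtain the rate
$n^{-1/2}$ in weighted norms for constant coefficients on $\R^d$. Implicit
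time-stepping and deflation are studied in \cite{ABHS,AHP}. The closest work on
GMRES under strong trapping is by Marchand, Galkowski, Spence and Spence
\cite{MGSS}. They bound iteration counts for boundary integral equations under
assumptions on the distribution of the eigenvalues. That trapping is weak at
most frequencies was shown, for solution operators, by Lafontaine, Spence and
Wunsch \cite{LSW}.

Our starting point is the idea of Moret \cite{Moret}, see also \cite{Blechta},
of bounding GMRES residuals by products of singular values. The smallest
singular value of the Helmholtz operator can be exponentially small in $\omega$.
We show that the product of \emph{all} the small ones is still at least
$e^{-C\omega^d}$, a loss that $O(\omega^d)$ steps make up. For $d\ge2$ this uses
Smith's spectral cluster bound \cite{Smith} and the additional variable of
Lebeau and Robbiano \cite{LR}. In the lower bounds we pass from quasimodes to
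eigenvalues by the method of Tang and Zworski \cite{TZ}.

Section~\ref{sec:general} describes the iteration and reduces its convergence to
the product just mentioned. Section~\ref{sec:upper} estimates the product and
proves \eqref{eq:main}. Section~\ref{sec:lower} contains the lower bounds, and
Section~\ref{sec:summary} lists what remains open. Two computations are deferred
to the appendices.

\section{The General Iteration}\label{sec:general}
Let $\Omega$ be a bounded connected Lipschitz domain, $\omega\ge1$ and
$f\in L^2(\Omega)$. The matrix $a$ is real, symmetric and measurable, with
$0<c_{\min}^2I\le a\le c_{\max}^2I$. We impose
\begin{equation}\label{eq:bc}
u=0\ \text{ on }\Gamma_D,\qquad
\vec n\cdot a\nabla u=i\omega\zeta u\ \text{ on }\partial\Omega\setminus\Gamma_D,
\end{equation}
where $\Gamma_D\subset\partial\Omega$ is closed, possibly empty, and
$0\le\zeta\in L^\infty(\partial\Omega)$. The impedance condition of \cite{GAR}
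corresponds to $\zeta=\alpha c/\beta>0$. The sign in \eqref{eq:bc} is the one
that matches the time factor $e^{-i\omega t}$.

Put $V=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\}$ and $X=V\times L^2(\Omega)$. We
write $\|\cdot\|$ for $L^2$ norms and operator norms. For $v\in V$ and
$\bv=(v_0,v_1)\in X$ set
\begin{gather*}
\|v\|_\omega^2=\int_\Omega a\nabla v\cdot\nabla\bar v+\omega^2\|v\|^2,\\
|\bv|_E^2=\int_\Omega a\nabla v_0\cdot\nabla\bar v_0+\|v_1\|^2,\qquad
\|\bv\|_X^2=|\bv|_E^2+\omega^2\|v_0\|^2 .
\end{gather*}
The positive constants $C$ and $c_0$ may change from line to line and never
depend on $\omega$, $f$ or the iteration number. In this section they depend
only on $\Omega$, $c_{\min}$, $c_{\max}$ and $\|\zeta\|_\infty$. We often use
the trace inequality
\begin{equation}\label{eq:trace}
\|v\|_{L^2(\partial\Omega)}^2\le C\|v\|\,\|v\|_\omega .
\end{equation}
The weak form of the problem is $\fb(u,\varphi)=-\int_\Omega f\bar\varphi$ for
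all $\varphi\in V$, where
\[
\fb(u,\varphi)=\int_\Omega(a\nabla u\cdot\nabla\bar\varphi-\omega^2u\bar\varphi)
-i\omega\int_{\partial\Omega}\zeta u\bar\varphi .
\]

Given real data $\bv=(w(0),w_t(0))$, let $w$ solve
$w_{tt}=\nabla\cdot(a\nabla w)-\re(fe^{-i\omega t})$, with $w=0$ on $\Gamma_D$
and $\zeta w_t+\vec n\cdot a\nabla w=0$ on the rest of the boundary. The
WaveHoltz operator is
\[
\Pi\bv=\frac2T\int_0^T\Big(\cos\omega t-\frac14\Big)(w(t),w_t(t))\,dt,
\qquad T=\frac{2\pi}\omega .
\]
It has the form $\Pi\bv=\cS\bv+\Pi0$ with $\cS$ linear, and it fixes
$\bv^*=(\re u,\omega\im u)$. Starting from zero, the fixed point iteration
$\bv^{n+1}=\Pi\bv^n$ has the error $\cS^ne_0$, where $e_0=\bv^*$. The $n$th
iterate of any Krylov method for $(I-\cS)\bv=\Pi0$ has the error $p(\cS)e_0$,
where $p$ belongs to
\[
\mathcal P_n=\{\text{polynomials of degree at most $n$ with }p(1)=1\}.
\]
GMRES, which we use without restarts, minimizes the residual
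$\|(I-\cS)p(\cS)e_0\|_X$ over $\mathcal P_n$. We denote its error by $e_n$ and
its residual by $r_n=(I-\cS)e_n$. Since $\cS$ and $e_0$ are real, replacing the
coefficients of $p$ by their real parts increases neither error nor residual.

The generator of the unforced wave equation is $A\bv=(v_1,y)$. Its domain
consists of those $\bv\in V\times V$ for which some $y\in L^2(\Omega)$ satisfies
\begin{equation}\label{eq:gen}
\int_\Omega a\nabla v_0\cdot\nabla\bar\varphi
+\int_{\partial\Omega}\zeta v_1\bar\varphi=-\int_\Omega y\bar\varphi,
\qquad\varphi\in V.
\end{equation}
With $\cG=A/\omega$ we have $\cS=\mu(\cG)$, where
\begin{equation}\label{eq:mu}
\mu(z)=\frac1\pi\int_0^{2\pi}\Big(\cos t-\frac14\Big)e^{tz}\,dt
=\frac{(e^{2\pi z}-1)(3z^2-1)}{4\pi z(z^2+1)} .
\end{equation}
The following facts are essentially in \cite{GAR,RRA}. A short proof is given in
Appendix~\ref{app:filter}.

\begin{lemma}\label{lem:filter}
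We have $|\mu(z)|\le C/(1+|z|)$ for $\re z\le1$, $\mu(0)=-1/2$, $\mu(\pm i)=1$
and $\mu'(\pm i)=\pi$. Moreover $|\mu(z)|<1$ if $\re z\le0$ and $z\ne\pm i$.
\end{lemma}

A functional calculus takes the place of the eigenfunction expansion. Write
$\|F\|_\infty=\sup_{\re z\le0}|F(z)|$.

\begin{lemma}\label{lem:calc}
Let $F$ be bounded and holomorphic in a half-plane $\re z<\delta_0$, with
$\delta_0>0$, and let $F_1(z)=(F(z)-F(0))/z$. Then
\[
|F(\cG)\bv|_E\le\|F\|_\infty|\bv|_E,\qquad
\|F(\cG)\|\le2\|F\|_\infty+\|F_1\|_\infty .
\]
In particular $\|p(\cS)\|\le C\max_{|z|\le1}|p(z)|$ for every polynomial $p$.
\end{lemma}

\begin{proof}
For $0<\delta<\delta_0$ consider the equivalent norm
$\|\bv\|_{(\delta)}^2=|\bv|_E^2+\delta^2\omega^2\|v_0\|^2$. By \eqref{eq:gen},
\begin{equation}\label{eq:diss}
\re(\cG\bv,\bv)_{(\delta)}
=-\frac1\omega\int_{\partial\Omega}\zeta|v_1|^2+\delta^2\omega\re(v_1,v_0)
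\le\frac\delta2\|\bv\|_{(\delta)}^2 .
\end{equation}
By Lax--Milgram, $\cG-t$ is onto for $t>0$, so $\cG-\delta/2$ is m-dissipative
in this norm. Von Neumann's inequality for m-dissipative operators
\cite[Section 7.1]{Haase} gives
$\|F(\cG)\|_{(\delta)}\le\sup_{\re z\le\delta/2}|F|$. Letting $\delta\to0$
proves the first bound. The first component of
$F(\cG)\bv=F(0)\bv+\cG F_1(\cG)\bv$ is $F(0)v_0$ plus $\omega^{-1}$ times the
second component of $F_1(\cG)\bv$. This gives the second bound. Finally,
$|\mu|\le1$ on the left half-plane and on a fixed disc about $0$. For
$F=p\circ\mu$ the maximum principle therefore gives
$\|F_1\|_\infty\le C\max_{|z|\le1}|p|$.
\end{proof}

\subsection{Singular Values}
Let $(\lambda_j^2,\phi_j)$, $j\ge1$, be the eigenmodes of the form
$\int_\Omega a\nabla u\cdot\nabla\bar v$ on $V$, in increasing order. Comparison
with the Neumann Laplacian gives $1+\lambda_j^2\ge c_0j^{2/d}$, so that
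\begin{equation}\label{eq:theta}
\theta_j:=\frac{\omega}{(\omega^2+\lambda_j^2)^{1/2}}
\le\min(1,C\omega j^{-1/d}).
\end{equation}
Define $B:V\to V$ by $(Bu,\varphi)_\omega=\fb(u,\varphi)$. Then $B=I-2K-iZ$,
where $K\phi_j=\theta_j^2\phi_j$ and
$(Zu,\varphi)_\omega=\omega\int_{\partial\Omega}\zeta u\bar\varphi$. Both $K$
and $Z$ are compact and nonnegative, and $\|Z\|\le C$ by \eqref{eq:trace}. The
singular values of $B$, counted from below, are
\[
\sigma_j=\inf_{\dim W=j}\ \max_{0\ne u\in W}\frac{\|Bu\|_\omega}{\|u\|_\omega}
\le C .
\]
The Helmholtz problem is uniquely solvable exactly when $\sigma_1>0$. The
quantities that govern GMRES are
\[
\cD_s=\sum_j\log^+\frac{s}{\sigma_j}\quad(0<s\le\tfrac12),
\qquad\cD=\cD_{1/2}.
\]
For a bounded operator $R$, let $s_j(R)$ be the infimum of the norms of its
restrictions to closed subspaces of codimension less than $j$. By the min--max
principle, $s_j(B^{-1})=1/\sigma_j$.

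\begin{lemma}\label{lem:compact}
If $\bv\in D(\cG)$ and both $v_0$ and $v_1$ are orthogonal in $L^2$ to
$\phi_1,\dots,\phi_{j-1}$, then
$\|\bv\|_X\le C\theta_j(\|\bv\|_X+\|\cG\bv\|_X)$.
\end{lemma}

\begin{proof}
Let $N=\|\bv\|_X+\|\cG\bv\|_X$ and $A\bv=(v_1,y)$. Then $\|v_0\|_\omega\le N$,
$\|v_1\|_\omega\le\omega N$ and $\|y\|\le\omega N$. Orthogonality and
\eqref{eq:trace} give, for $k=0,1$,
\[
\omega\|v_k\|\le\theta_j\|v_k\|_\omega,\qquad
\omega\|v_k\|_{L^2(\partial\Omega)}^2\le C\theta_j\|v_k\|_\omega^2 .
\]
Hence $\|v_1\|\le\theta_jN$, and \eqref{eq:gen} with $\varphi=v_0$ gives
\[
\|v_0\|_\omega^2=\omega^2\|v_0\|^2-\int_\Omega y\bar v_0
-\int_{\partial\Omega}\zeta v_1\bar v_0\le C\theta_jN\|v_0\|_\omega .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:K}
If $\sigma_1>0$, then $I-\cS$ has the inverse $I+\cK$, where
$s_{4j-3}(\cK)\le C\theta_j/\sigma_j$ for all $j\ge1$.
\end{lemma}

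\begin{proof}
The equation $(\cG+i)\bv=\bg$ means that $v_1=\omega(g_0-iv_0)$ and
\[
\fb(v_0,\varphi)=-\omega\int_{\partial\Omega}\zeta g_0\bar\varphi
-\int_\Omega(\omega g_1-i\omega^2g_0)\bar\varphi,\qquad\varphi\in V.
\]
The right side is at most $C\|\bg\|_X\|\varphi\|_\omega$ in modulus. Thus
$\cG+i$ is invertible and $s_j((\cG+i)^{-1})\le C/\sigma_j$. By complex
conjugation the same holds for $\cG-i$. Put
\[
R=\frac{1+i}2(\cG-i)^{-1}+\frac{1-i}2(\cG+i)^{-1}=(\cG-1)(\cG^2+1)^{-1}.
\]
On a subspace of codimension at most $2(j-1)$ we have
$\|R\bg\|_X+\|\cG R\bg\|_X\le C\|\bg\|_X/\sigma_j$. After imposing $2(j-1)$
further conditions, Lemma~\ref{lem:compact} applies to $R\bg$. Therefore
$s_{4j-3}(R)\le C\theta_j/\sigma_j$.

By Lemma~\ref{lem:filter} there is $\delta_0\in(0,1/2)$ such that the simple
zeros $\pm i$ are the only zeros of $1-\mu$ in $\re z\le\delta_0$. The function
\[
\Phi(z)=\frac{\mu(z)}{1-\mu(z)}\,\frac{z^2+1}{z-1}
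\]
is then bounded and holomorphic in $\re z<\delta_0$, so $\|\Phi(\cG)\|\le C$.
The operator $\cK=\Phi(\cG)R$ commutes with $\cS$ and satisfies
$(I-\cS)\cK=\cS$. The lemma follows.
\end{proof}

\subsection{Convergence in Terms of the Singular Values}
We use the determinant argument of \cite{Moret} in the following form.

\begin{lemma}\label{lem:arnoldi}
For a bounded operator $R$ on a Hilbert space, a vector $y$ and $k\ge1$, there
is a monic polynomial $P$ of degree $k$ with
$\|P(R)y\|\le s_1(R)\cdots s_k(R)\|y\|$.
\end{lemma}

\begin{proof}
We may assume that $y,Ry,\dots,R^ky$ are independent. Orthonormalize them to
$q_1,\dots,q_{k+1}$. The distance from $R^ky$ to the span of the preceding
vectors is $\|y\|\prod_{j\le k}|(Rq_j,q_{j+1})|$. The last product is the
modulus of the determinant of the triangular matrix
$((Rq_j,q_{l+1}))_{j,l\le k}$, whose singular values are at most
$s_1(R),\dots,s_k(R)$.
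\end{proof}

\begin{theorem}\label{thm:general}
Suppose $\sigma_1>0$. Then the fixed point iteration converges geometrically to
$\bv^*$ in $H^1\times H^1$. For $0<s\le1/2$ and all integers $m,k\ge1$, the
GMRES residuals satisfy
\begin{equation}\label{eq:block}
\|r_{mk}\|_X\le e^{4\cD_s}
\Big(\frac{C\min(1,\omega k^{-1/d})}{ms}\Big)^k\|r_0\|_X .
\end{equation}
Moreover, for all $n\ge1$,
\begin{equation}\label{eq:error}
\|e_n\|_X\le e^{5\cD}\Big(\frac{C\omega^d}n\Big)^{n/d}\|e_0\|_X .
\end{equation}
\end{theorem}

\begin{proof}
If $|\xi|\ge1$ and $\xi\ne1$, Lemma~\ref{lem:filter} shows that $1/(\xi-\mu)$ is
bounded in a half-plane $\re z<\delta_0$, so $\xi-\cS$ is invertible.
Lemma~\ref{lem:K} covers $\xi=1$. The spectral radius of $\cS$ is therefore less
than one. Since $(z-1)\mu(z)$ is bounded for $\re z\le1$, the operator $\cS$
maps $X$ boundedly into $D(\cG)\subset V\times V$. This proves the first claim.

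Let $q(z)=(z+\dots+z^m)/m$ and $\chi(z)=(1-z^m)/(1-q(z))$. By partial fractions,
\[
\frac1{\chi(z)}=\frac1{1-z^m}-\frac z{m(1-z)}
=\frac1m\Big(1+\sum_{\xi^m=1,\ \xi\ne1}\frac1{1-\xi z}\Big),
\]
which has real part at least $1/2$ for $|z|<1$. Thus the rational function
$\chi$ is bounded by $2$ on the closed unit disc, and $\|\chi(\cS)\|\le C$ by
Lemma~\ref{lem:calc}. Put $Q=q(\cS)$ and $R=m^{-1}\chi(\cS)\cK$. Then
$R(I-Q)=m^{-1}(I-\cS^m)\cK=Q$.

Apply Lemma~\ref{lem:arnoldi} to $R$ and $y=(I-Q)^kr_0$, for which
$\|y\|_X\le C2^k\|r_0\|_X$. If $P(z)=\sum_lP_lz^l$, then $P(R)y=p(\cS)r_0$ with
\[
p=\sum_{l=0}^kP_l\,q^l(1-q)^{k-l}\in\mathcal P_{mk}.
\]
By Lemma~\ref{lem:K},
\[
\|r_{mk}\|_X\le\Big(\frac Cm\Big)^k
\prod_{l=1}^k\frac{\theta_{\lceil l/4\rceil}}{\sigma_{\lceil l/4\rceil}}\,
\|r_0\|_X .
\]
Now use \eqref{eq:theta}, $k!\ge(k/e)^k$ and
$1/\sigma_j\le s^{-1}\exp(\log^+(s/\sigma_j))$ to obtain \eqref{eq:block}. For
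\eqref{eq:error} take $m=1$ and $s=1/2$, and note that $e_n=(I+\cK)r_n$,
$\|\cK\|\le C/\sigma_1\le Ce^{\cD}$ and $\|r_0\|_X\le C\|e_0\|_X$.
\end{proof}

\begin{remark}
Taking $m$ of order $1/s$ in \eqref{eq:block}, the relative residual is at most
$\varepsilon$ after $Cs^{-1}(1+\cD_s+\log(1/\varepsilon))$ steps, for every
$s\le1/2$. A few very small singular values thus enter only through their
logarithms.
\end{remark}

\section{Frequency-Explicit Convergence}\label{sec:upper}
If $\cD\le Ct\omega^d$ and $n\ge t\omega^d$, the factor $e^{5\cD}$ in
\eqref{eq:error} can be absorbed into the constant. It therefore remains to
bound $\cD$. Let $\nu(s)=\#\{j:\sigma_j<s\}$, so that there is a subspace of
dimension $\nu(s)$ on which $\|Bu\|_\omega\le s\|u\|_\omega$, and
\[
\cD=\int_0^{1/2}\nu(s)\,\frac{ds}s .
\]
If $\|u\|_\omega=1$ and $\|Bu\|_\omega\le s\le1/2$, the real and imaginary parts
of $\fb(u,u)$ give
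\begin{equation}\label{eq:near}
\omega\|u\|\ge\frac12,\qquad
(Zu,u)_\omega=\omega\int_{\partial\Omega}\zeta|u|^2\le s .
\end{equation}
A subspace of dimension $j$ contains a nonzero function orthogonal to
$\phi_1,\dots,\phi_{j-1}$. Hence $\sigma_j<1/2$ implies $\theta_j\ge1/2$, and
\begin{equation}\label{eq:weyl}
\nu(1/2)\le C\omega^d .
\end{equation}

\begin{lemma}\label{lem:compare}
Suppose $\tau_j\ge0$ and $\nu(s)\le\#\{j:\tau_j\le C\sqrt s\}$ for $0<s\le1/2$.
Then $\cD\le C\omega^d+2\sum_j\log^+(1/(2\tau_j))$.
\end{lemma}

\begin{proof}
Choose $s_0\le1/2$ with $C\sqrt{s_0}\le1/2$. Integrate the hypothesis against
$ds/s$ over $(0,s_0)$, and \eqref{eq:weyl} over $(s_0,1/2)$.
\end{proof}

\subsection{Bounded Coefficients at Most Frequencies}
Our first result needs only the assumptions of Section~\ref{sec:general}. In
particular it includes closed cavities.

\begin{theorem}\label{thm:most}
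There is $C$, depending only on $\Omega$, $c_{\min}$, $c_{\max}$ and
$\|\zeta\|_\infty$, with the following property. For all $\Lambda,t\ge1$ there
is a set $E\subset[\Lambda,2\Lambda]$ of measure at most $\Lambda e^{-t}$ such
that, for $\omega\in[\Lambda,2\Lambda]\setminus E$ and every $f$, the Helmholtz
problem is uniquely solvable and
\[
\|e_n\|_X\le\Big(\frac{C\omega^d}n\Big)^{n/d}\|e_0\|_X,\qquad n\ge t\omega^d .
\]
\end{theorem}

\begin{proof}
If $\|u\|_\omega=1$ and $\|Bu\|_\omega\le s\le1/2$, then
$\|Zu\|_\omega^2\le\|Z\|(Zu,u)_\omega\le Cs$, and so
$\|(I-2K)u\|_\omega\le C\sqrt s$. Since $K$ is self-adjoint,
Lemma~\ref{lem:compare} applies with
\[
\tau_j=|1-2\theta_j^2|=\frac{|\lambda_j^2-\omega^2|}{\lambda_j^2+\omega^2}
\ge\frac{|\lambda_j-\omega|}{\lambda_j+\omega}.
\]
Only the $J\le C\Lambda^d$ eigenvalues with $\lambda_j<4\Lambda$ can have
$\tau_j<1/2$. Hence
\[
\cD\le C\omega^d+2\Sigma(\omega),\qquad
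\Sigma(\omega)=\sum_{j\le J}\log\frac{4\Lambda}{|\lambda_j-\omega|}.
\]
If $J=0$ there is nothing more to prove. Otherwise, by convexity of the
exponential,
\[
\int_\Lambda^{2\Lambda}e^{\Sigma/(2J)}\,d\omega
\le\frac1J\sum_{j\le J}\int_\Lambda^{2\Lambda}
\Big(\frac{4\Lambda}{|\lambda_j-\omega|}\Big)^{1/2}d\omega\le6\Lambda .
\]
The set $E=\{\Sigma>6tJ\}$ has measure at most
$6\Lambda e^{-3t}\le\Lambda e^{-t}$. Outside it $\cD\le Ct\omega^d$, so
$\sigma_1>0$ and \eqref{eq:error} applies.
\end{proof}

\subsection{Impedance Problems in One Dimension}
We now remove the exceptional set under either of two hypotheses. The first is
\begin{itemize}
\item[(H1)] $d=1$, and one endpoint lies outside $\Gamma_D$ and has $\zeta>0$.
\end{itemize}

\begin{lemma}\label{lem:1d}
Under {\rm(H1)}, $\cD\le C\omega$, where $C$ depends only on $|\Omega|$,
$c_{\min}$, $c_{\max}$ and $\zeta$.
\end{lemma}

\begin{proof}
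Let $\Omega=(0,l)$, with the impedance condition at $0$. Given $u\in V$, put
$g=Bu$ and $y=(\omega u,\,a(u-g)')^T$. The identity
$\fb(u,\varphi)=(g,\varphi)_\omega$ gives
\[
y'=\omega\begin{pmatrix}0&1/a\\-1&0\end{pmatrix}y
+\omega\begin{pmatrix}g'\\-\omega g\end{pmatrix}
=:\omega Qy+\omega\hat g,\qquad y_2(0)=-i\omega\zeta(0)u(0).
\]
Let $\mathcal VF(x)=\int_0^x\omega e^{-\omega(x-t)}F(t)\,dt$ and
$\cN=\mathcal V(Q+I)$. Then $\|\mathcal V\|\le1$, the Hilbert--Schmidt norm
satisfies $\|\cN\|_{HS}^2\le C\omega$, and
\[
(I-\cN)y=\mathcal V\hat g+e^{-\omega x}y(0).
\]
If $\|u\|_\omega=1$ and $\|g\|_\omega\le s\le1/2$, then \eqref{eq:near} gives
$\|y\|\ge1/2$ and $|y(0)|^2\le C\omega s$. Hence
$\|(I-\cN)y\|\le C\sqrt s\,\|y\|$. So Lemma~\ref{lem:compare} applies, with
$\tau_j$ the singular values of $I-\cN$ counted from below. It remains to prove
the Carleman-type inequality
\begin{equation}\label{eq:carleman}
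2\sum_j\log^+\frac1{2\tau_j}\le\|\cN\|_{HS}^2 .
\end{equation}

Suppose first that $\cN$ is a strictly triangular matrix. Then $\det(I-\cN)=1$
and $\operatorname{tr}\cN=0$, so
$\sum_j(\tau_j^2-1-2\log\tau_j)=\|\cN\|_{HS}^2$. Since
$\tau^2-1-2\log\tau\ge2\log^+(1/(2\tau))$, we get \eqref{eq:carleman}. In
general, approximate the kernel of $\cN$ in $L^2$ by step functions supported on
squares strictly below the diagonal. Each approximation is the direct sum of a
strictly triangular matrix and zero. The $\tau_j$ are continuous in the operator
norm, and Fatou's lemma gives \eqref{eq:carleman}.
\end{proof}

\subsection{Impedance Problems in Higher Dimensions}
The second hypothesis allows any trapping by the medium or by a smooth obstacle.
\begin{itemize}
\item[(H2)] $d\ge2$ and $\Omega=\Omega_0\setminus\overline O$, where $\Omega_0$
is a bounded Lipschitz domain and $O\Subset\Omega_0$ is a smooth open set,
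possibly empty. On $\partial\Omega_0$ the impedance condition holds with
$\zeta\ge\zeta_0>0$. On $\partial O$ we have $\zeta=0$, and $\Gamma_D$ is
$\partial O$ or empty. The matrix $a$ is Lipschitz on $\overline\Omega$ and
smooth near $\partial O$.
\end{itemize}
Here the constants may depend on all these data. By \eqref{eq:near}, an
approximate null vector of $B$ is small on $\partial\Omega_0$. This lets us move
it to a manifold without boundary.

Place $\overline{\Omega_0}$ inside a large flat torus $\mathbb T$, and extend
$a$ to a positive definite Lipschitz matrix on $\mathbb T\setminus O$. If $O$ is
empty, let $\cM=\mathbb T$. Otherwise let $\cM$ be the double of
$\mathbb T\setminus O$, formed in geodesic normal coordinates for the metric
$a^{-1}$ as in \cite{SS}. Functions are extended to the double oddly in the
Dirichlet case and evenly in the Neumann case. Then $\cM$ is closed and
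connected, and $-\nabla\cdot(a\nabla)$ extends to a self-adjoint operator
$\tilde L=-\varrho^{-1}\operatorname{div}(\tilde a\nabla)$ on $\cM$, with
$\tilde a$ and $\varrho$ Lipschitz. Let $\tilde\fb$ be the form of
$\tilde L-\omega^2$, and use the corresponding norms on $\cM$.

\begin{lemma}\label{lem:transplant}
There is $h_0\in(0,1/2)$ such that for $0<h\le h_0/\omega$ there is a linear map
$V\ni u\mapsto U\in H^1(\cM)$ with the following properties. The function $U$
vanishes on a fixed open ball. If $\|u\|_\omega=1$ and
$\|Bu\|_\omega\le s\le1/2$, then $1/4\le\omega\|U\|\le C$ and
\begin{equation}\label{eq:transplant}
|\tilde\fb(U,v)|\le C\Big(h+\sqrt{\frac s{\omega h}}\Big)\|v\|_\omega,
\qquad v\in H^1(\cM).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it suffices to work on $\mathbb T\setminus O$, with test functions
that vanish on $\Gamma_D$. Let $\chi$ be a smooth cutoff, equal to $0$ near
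$\overline O$ and to $1$ near $\mathbb T\setminus\Omega_0$. Let $J_h$ be
convolution with a standard even mollifier of radius $h$. Extend $u$ by zero and
set
\[
U=(1-\chi)u+J_h(\chi u),\qquad v^h=(1-\chi)v+\chi J_hv .
\]
Then $U$ vanishes at distance more than $h_0$ from $\Omega_0$.

Away from a boundary layer of width $2h$ the $L^2$ norm of $U-u$ is at most
$Ch$. As $\Omega$ is Lipschitz, the squared $L^2$ norm of $u$ on the layer is at
most $Ch\|u\|\|u\|_\omega\le Ch/\omega$. Thus
$\omega\|U-u\|\le C\sqrt{\omega h}$. For small $h_0$, the bounds on $\|U\|$
follow from \eqref{eq:near}.

The gradient of the zero extension of $\chi u$ is
$1_\Omega\nabla(\chi u)-u\vec n\,dS|_{\partial\Omega_0}$. With $z=J_hv-v$, this
gives
\begin{align*}
\tilde\fb(U,v)-\fb(u,v^h)
={}&\int_\Omega a\nabla\chi\cdot(u\nabla\bar z-\bar z\nabla u)
+\int_\Omega\nabla(\chi u)\cdot[J_h,a]\nabla\bar v\\
&-\int_{\partial\Omega_0}u\,\big(\vec n\cdot J_h(a\nabla\bar v)
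-i\omega\zeta J_h\bar v\big).
\end{align*}
The first integral is at most $Ch\|v\|_\omega$. Indeed
$\|J_h-I\|_{H^1\to L^2}\le Ch$, and in the term with $\nabla\bar z$ we can move
$J_h-I$ onto $ua\nabla\chi\in H^1(\mathbb T)$. The second integral obeys the
same bound, because $\|[J_h,a]\|\le Ch$. For the third, use
$\|u\|_{L^2(\partial\Omega_0)}^2\le Cs/\omega$ and the consequence
$\|J_hF\|_{L^2(\partial\Omega_0)}\le Ch^{-1/2}\|F\|$ of the trace inequality.
Finally $|\fb(u,v^h)|\le Cs\|v\|_\omega$, and $s\le\sqrt{s/(\omega h)}$.
\end{proof}

We use two published results on operators with Lipschitz coefficients. The first
is Smith's bound \cite{Smith}: if $U$ is a combination of eigenfunctions of
$\tilde L$ with frequencies $\tilde\lambda_j\in[\lambda,\lambda+1]$, then
$\|U\|_{L^\infty}\le C(1+\lambda)^{(d-1)/2}\|U\|$. By duality, the sum of the
squares of these eigenfunctions is at most $C(1+\lambda)^{d-1}$ at every point.
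Integrating, we get
\begin{equation}\label{eq:cluster}
\#\{j:\tilde\lambda_j\in[\lambda,\lambda+1]\}\le C(1+\lambda)^{d-1}.
\end{equation}
The second is the three-ball inequality for divergence form elliptic equations,
iterated along chains of balls \cite{ARRV}. If $Y=\cM\times(-2,2)$ and
$Y_0\subset Y$ is open and nonempty, there are $C$ and $\gamma\in(0,1)$ such
that every solution of $(\partial_t^2-\tilde L)\Psi=0$ in $Y$ satisfies
\begin{equation}\label{eq:threeball}
\|\Psi\|_{L^2(\cM\times(0,1))}
\le C\|\Psi\|_{L^2(Y_0)}^\gamma\|\Psi\|_{L^2(Y)}^{1-\gamma}.
\end{equation}

\begin{lemma}\label{lem:multid}
Under {\rm(H2)}, $\nu(s)\le C\omega^d(\sqrt s+\omega^{-1})$ for $s\le1/2$, and
$\sigma_1\ge e^{-C\omega}$. Consequently $\cD\le C\omega^d$.
\end{lemma}

\begin{proof}
Take $h=h_0/\omega$ in Lemma~\ref{lem:transplant}. We obtain a subspace of
$H^1(\cM)$ of dimension $\nu(s)$ on which
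$|\tilde\fb(U,v)|\le\delta\|U\|_\omega\|v\|_\omega$, where
$\delta=C(\sqrt s+\omega^{-1})$. By the spectral theorem,
\[
\nu(s)\le\#\{j:|\tilde\lambda_j^2-\omega^2|
\le\delta(\tilde\lambda_j^2+\omega^2)\}.
\]
If $\delta\le1/2$, these frequencies satisfy
$|\tilde\lambda_j-\omega|\le C\delta\omega$, and \eqref{eq:cluster} gives the
first claim. If $\delta>1/2$, it follows from \eqref{eq:weyl}.

For the second claim, suppose $\sigma_1<s\le(h_0/\omega)^2$. Choose $u$ with
$\|u\|_\omega=1$ and $\|Bu\|_\omega\le s$, and take $h=\sqrt s$. By
\eqref{eq:transplant}, the function $\Psi=e^{\omega t}U$ satisfies
\[
\|(\partial_t^2-\tilde L)\Psi\|_{H^{-1}(Y)}\le Ce^{3\omega}s^{1/4}.
\]
Solving a Dirichlet problem on $Y$, we write $\Psi=\Psi_0+\Psi_1$, where
$\Psi_0$ solves the homogeneous equation and
$\|\Psi_1\|_{L^2(Y)}\le Ce^{3\omega}s^{1/4}$. Now $\Psi$ vanishes on a fixed
open set $Y_0$, and $\|\Psi_0\|_{L^2(Y)}\le Ce^{3\omega}$. Applying
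\eqref{eq:threeball} to $\Psi_0$ gives
\[
\frac1{4\omega}\le\|U\|\le\|\Psi\|_{L^2(\cM\times(0,1))}
\le Ce^{3\omega}s^{\gamma/4}.
\]
Hence $s\ge e^{-C\omega}$, which proves the second claim. Finally,
\[
\cD\le C\omega^d\int_{e^{-C\omega}}^{1/2}(\sqrt s+\omega^{-1})\frac{ds}s
\le C\omega^d .\qedhere
\]
\end{proof}

Theorem~\ref{thm:general} and Lemmas~\ref{lem:1d} and \ref{lem:multid} together
prove our main result.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)} or {\rm(H2)}. For every $\omega\ge1$ and $f\in L^2(\Omega)$ the
problem \eqref{eq:helm}, \eqref{eq:bc} has a unique solution $u$, and the
WaveHoltz iteration converges to $(\re u,\omega\im u)$ in $H^1\times H^1$. With
GMRES acceleration,
\[
\|e_n\|_X\le\Big(\frac{C\omega^d}n\Big)^{n/d}\|e_0\|_X,\qquad n\ge\omega^d,
\]
where $C$ is independent of $\omega$, $f$ and $n$. Under {\rm(H1)} it depends
only on $|\Omega|$, $c_{\min}$, $c_{\max}$ and $\zeta$.
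\end{theorem}

\begin{remark}\label{rem:filonov}
For $d\ge3$, Lipschitz continuity cannot be replaced by H\"older continuity.
Filonov \cite{Filonov} constructed a uniformly elliptic matrix $a$, H\"older
continuous of every order less than one, for which $-\nabla\cdot(a\nabla)$ has a
compactly supported eigenfunction. After rescaling, this is a nonzero solution
of the homogeneous impedance problem. So for $d\ge3$ the exceptional set in
Theorem~\ref{thm:most} is needed even with impedance conditions.
\end{remark}

\section{Lower Bounds}\label{sec:lower}
For $d=1$ our example is $\Omega=(0,1)$ with $a=1$ and $\zeta=3$. For $d\ge2$ it
is the unit ball with $\zeta=1$ and the following medium, which is constructed
in Appendix~\ref{app:medium}. In both cases $\Gamma_D$ is empty.

\begin{lemma}\label{lem:quasi}
For $d\ge2$ there is a positive definite $a\in C^\infty(\overline\Omega)$,
scalar if $d=2$, with the following property. For every large $\lambda$ there
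are $\lambda'\in\R$ and a real $\psi\in C_c^\infty(\Omega)$ such that
\[
|\lambda'-\lambda|\le C\lambda^{1-d},\qquad\|\psi\|=1,\qquad
\|\nabla\cdot(a\nabla\psi)+\lambda'^2\psi\|\le e^{-c_0\lambda}.
\]
\end{lemma}

\begin{lemma}\label{lem:eig}
In each example there is $\gamma\ge0$ such that, for every large $\lambda$, the
generator $A$ has an eigenvalue $\xi$ with $|\im\xi-\lambda|\le C\lambda^{1-d}$
and $|\re\xi+\gamma|\le\lambda^{-d}$.
\end{lemma}

\begin{proof}
For $d=1$, the numbers $-\log2+i\pi k$, $k\in\mathbb Z$, are eigenvalues. For
$d\ge2$ take $\gamma=0$, and argue as in \cite{TZ}, using the norm of $X$ with
$\omega=1$. By Lemma~\ref{lem:compact}, $R=(A-1)^{-1}$ has
$s_j(R)\le Cj^{-1/d}$, so it lies in the Schatten class of order $d+1$.
Bandtlow's estimate \cite{Bandtlow} for this class states that
$\|(z-R)^{-1}\|\le r^{-1}\exp(C(1+r^{-d-1}))$, where $r>0$ is the distance from
$z$ to the spectrum of $R$.

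Suppose $A$ has no eigenvalue within $w=\lambda^{-d}$ of $i\lambda'$. For
$|z-i\lambda'|\le w/2$, the point $(z-1)^{-1}$ is at distance at least
$c_0w\lambda^{-2}$ from the spectrum of $R$. Hence
$\log\|(A-z)^{-1}\|\le\lambda^k$ there, for some $k=k(d)$. Put
$\delta=w\lambda^{-k}$. By \eqref{eq:diss}, $\|(A-z)^{-1}\|\le2\delta^{-2}$ when
$\re z=\delta$. Consider the half-disc
\[
\{z:|z-i\lambda'-\delta|<w/4,\ \re z<\delta\}.
\]
Its arc has harmonic measure at most $C\delta/w$ at $i\lambda'$. Since
$\log\|(A-z)^{-1}\|$ is subharmonic,
\[
\log\|(A-i\lambda')^{-1}\|\le\log(2\delta^{-2})+C\le C\log\lambda .
\]
But the vector $(\psi/\lambda',i\psi)$ shows that the left side is at least
$c_0\lambda$. This is a contradiction for large $\lambda$.
\end{proof}

\begin{theorem}\label{thm:lower}
For these examples there are $c_1,c_2,\omega_0>0$ with the following property.
For every $\omega\ge\omega_0$ and $n\ge1$ there is a nonzero $f\in L^2(\Omega)$
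such that all $p\in\mathcal P_n$ satisfy
\[
\frac{\|p(\cS)e_0\|_X}{\|e_0\|_X}\ge
\begin{cases}
1/2,&n\le c_1\omega^d,\\
(c_2\omega^d/n)^{n/d},&n>c_1\omega^d.
\end{cases}
\]
\end{theorem}

\begin{proof}
We may take $p$ to have real coefficients. Below, $o(1)$ refers to
$\omega\to\infty$.

\emph{The case $n\le c_1\omega$, $d=1$.} Let
$u=\chi(x)\,(\cos\omega(x-1)+3i\sin\omega(x-1))$, where $0\le\chi\le1$ is
smooth, vanishes near $0$, and equals $1$ on $[1/4,1]$. Then $u$ satisfies
\eqref{eq:bc}, and $f$ is supported in $[0,1/4]$. By finite speed of
propagation, every $n$th Krylov iterate vanishes on $[1/2,1]$ if $nT\le1/4$.
That interval carries a fraction at least $1/2-o(1)$ of $\|e_0\|_X^2$.

\emph{The case $n\le c_1\omega^d$, $d\ge2$.} Let $\eta=C\omega^{-d}$ with $C$
large, and $J=\lfloor1/(2\eta)\rfloor$. For $0<|j|\le J$, Lemma~\ref{lem:quasi}
gives functions $\psi_j$ with frequencies $\lambda'=\omega t_j$, where
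$|t_j-1-j\eta|\le\eta/4$. Put $\bx_j=2^{-1/2}(\psi_j/(\omega t_j),i\psi_j)$, so
that $|(\cG-it_j)\bx_j|_E\le e^{-c_0\omega}$. The frequencies are polynomially
separated and $\nabla\cdot(a\nabla)$ is symmetric on $C_c^\infty$. Therefore, up
to exponentially small errors, the $\psi_j$ are orthonormal in $L^2$ and the
vectors $\bx_j,\bar\bx_j$ are orthonormal for $|\cdot|_E$. Take
\[
e_0=\sum_{0<|j|\le J}\frac{\bx_j+\bar\bx_j}{|j|}.
\]
This has the form $(u,0)$ with real $u\in C_c^\infty(\Omega)$, so it is the
initial error for $f=\nabla\cdot(a\nabla u)+\omega^2u$. Moreover
$\|e_0\|_X^2=4\pi^2/3+o(1)$. Suppose that $\|p(\cS)e_0\|_X\le\frac12\|e_0\|_X$.

We first localize $p$. Let $\beta<1$ be the supremum of $|\mu(it)|$ over real
$t$ with $||t|-1|\ge1/4$. Fix a nontrivial arc $\Gamma$ of the curve $\mu(i\R)$
on which $|z|\ge\sqrt\beta$. The Bernstein--Walsh inequality gives
$\max_{|z|\le1}|p|\le C_\Gamma^n\max_\Gamma|p|$. Fix an integer $k$ with
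$C_\Gamma\beta^{k/2}\le1/2$, and set
\[
q(z)=z^{kn}p(z),\qquad H(t)=q(\mu(it)),\qquad M=\sup_\R|H|\ge H(1)=1 .
\]
For $||t|-1|\ge1/4$ we have
$|H(t)|\le\beta^{kn}C_\Gamma^n\max_\Gamma|p|\le2^{-n}M$. As $|H|$ is even, it
attains its maximum in $[3/4,5/4]$. The function $H$ is entire of exponential
type at most $\tau=2\pi(k+1)n$. Choose $c_1$ so that $\tau\eta\le1/500$. By
Bernstein's inequality $|H'|\le\tau M$ on $\R$. Every point of $[3/4,5/4]$ is
within $2\eta$ of some $t_j$, so
\begin{equation}\label{eq:sample}
M\le2\max_j|H(t_j)| .
\end{equation}

Apply Lemma~\ref{lem:calc} to $F(z)=(q(\mu(z))-H(t_j))/(z-it_j)$, for which
$\|F\|_\infty\le\tau M$. This gives
$|q(\cS)\bx_j-H(t_j)\bx_j|_E\le\tau Me^{-c_0\omega}$. The same lemma gives
$|q(\cS)e_0|_E\le|p(\cS)e_0|_E$. By near orthonormality,
\[
\Big(\sum_j\frac{|H(t_j)|^2}{j^2}\Big)^{1/2}
\le\frac\pi{\sqrt6}+o(1)+Me^{-c_0\omega}.
\]
Together with \eqref{eq:sample} this shows, for large $\omega$, first that
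$M\le2/\eta$ and then that
\begin{equation}\label{eq:l2}
\Big(\sum_j\frac{|H(t_j)|^2}{j^2}\Big)^{1/2}\le1.3 .
\end{equation}

The function $H_1(t)=(H(t)-1)/(t-1)$ also has type at most $\tau$. By
\eqref{eq:l2} we have $|H_1(t_j)|\le4/\eta$, and for $|t-1|\ge1/4$ we have
$|H_1(t)|\le8M\le16/\eta$. Bernstein's inequality, used as before, gives
$\sup_\R|H_1|\le16/\eta$, and then $\sup_\R|H_1'|\le16\tau/\eta$. With
$\delta_\pm=|t_{\pm1}-1|\in[3\eta/4,5\eta/4]$,
\[
\frac{\delta_-H(t_1)+\delta_+H(t_{-1})}{\delta_++\delta_-}
=1+\frac{\delta_+\delta_-}{\delta_++\delta_-}\big(H_1(t_1)-H_1(t_{-1})\big).
\]
The right side has modulus at least $1-25\tau\eta\ge0.95$. By \eqref{eq:l2} and
Cauchy--Schwarz, the left side has modulus at most $1.3\sqrt{17/32}<0.95$. This
contradiction proves the claim.

\emph{The case $n>c_1\omega^d$.} Let $M=\lceil C_1n^{1/d}/\omega\rceil$ and
$\eta=C_2M^{1-d}\omega^{-d}$, where $C_2$ and then $C_1$ are chosen large. For
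each integer $m\in[M,2M)$, Lemma~\ref{lem:eig} gives a number of order $1/\eta$
of eigenvalues $\xi$ with $\im\xi=\omega(m+t)$, where the values of $t$ lie in
$[1/4,3/4]$ and are $\eta$-separated. Their total number is of order
$M/\eta$, which is comparable to $n$, and it exceeds $n$ if $C_1$ is large. Keep
$n+1$ of them, and let $z_0,\dots,z_n$ be the corresponding eigenvalues
$\mu(\xi/\omega)$ of $\cS$.

By \eqref{eq:mu}, $\mu(-\gamma/\omega+i(m+t))=M^{-1}\Theta(m/M,t)$, where
\[
\Theta(x,t)=\frac{M(e^{2\pi(it-\gamma/\omega)}-1)(3w^2-1)}{4\pi w(w^2+1)},
\qquad w=-\frac\gamma\omega+i(Mx+t).
\]
As $M,\omega\to\infty$, the map $\Theta$ converges in $C^1$ on
$[1,2]\times[1/4,3/4]$ to the injective immersion
$\frac3{2\pi x}e^{i\pi t}\sin\pi t$. So $\Theta$ is uniformly bi-Lipschitz for
large $M$ and $\omega$. Replacing $-\gamma$ by $\re\xi$ changes $\mu$ by
$O(M^{-1}\omega^{-1}(M\omega)^{-d})$, which is small compared with
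$M^{-1}\min(M^{-1},\eta)$. Hence the points with parameters $(m,t)$ and
$(m',t')$ are at distance at least $c_0M^{-1}(|m-m'|/M+|t-t'|)$.

For $\delta\le1$ it follows that at most $C\delta M/\eta\le C\delta n$ other
points lie within $\delta/M$ of any $z_j$. The $l$th nearest neighbor of $z_j$
is therefore at distance at least $c_0l/(nM)$, and
$\prod_{l\ne j}|z_j-z_l|\ge(c_0/M)^n$. Since $|z_l|\le1$, Lagrange interpolation
gives
\begin{equation}\label{eq:lagrange}
1=p(1)\le(n+1)(CM)^n\max_j|p(z_j)| .
\end{equation}

By Lemma~\ref{lem:K}, $\cS=(I-\cS)\cK$ is compact. So there are unit vectors
$y_j$ with $\cS^*y_j=\bar z_jy_j$, and
$\|p(\cS)e_0\|_X\ge|p(z_j)|\,|(e_0,y_j)_X|$. The real or the imaginary part of
each $y_j$ has norm at least $2^{-1/2}$. With positive probability, a standard
real Gaussian vector $e$ in the span of these $n+1$ parts satisfies
$\|e\|_X^2\le2(n+1)$ and $|(e,y_j)_X|\ge1/(4n+4)$ for all $j$. Since $B$ is
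invertible, the solutions $u$ with $f\in L^2$ are dense in $V$. We can thus
choose $f$ with $|(e_0,y_j)_X|\ge c_0n^{-3/2}\|e_0\|_X$ for all $j$. Now
\eqref{eq:lagrange} and $M\le Cn^{1/d}/\omega$ complete the proof.
\end{proof}

Solving the bounds of Theorems~\ref{thm:main} and \ref{thm:lower} for $n$ gives
the iteration count.

\begin{corollary}
Assume {\rm(H1)} or {\rm(H2)}, and let $0<\varepsilon<1/2$. For every $f$, GMRES
reduces the relative error to $\varepsilon$ within
\[
C\Big(\omega^d+
\frac{\log(1/\varepsilon)}{\log(2+\omega^{-d}\log(1/\varepsilon))}\Big)
\]
steps. In the examples above, for all $\omega\ge\omega_0$ and all such
$\varepsilon$, there is an $f$ for which every Krylov method needs at least a
fixed multiple of this number.
\end{corollary}

Without acceleration no polynomial bound is possible.

\begin{proposition}\label{prop:plain}
For every large $\omega$ there is a problem on $(-1,1)$ with $\zeta=1$, with $f$
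compactly supported, and with $c\in\{1,2\}$ equal to $1$ near the endpoints,
such that $\|\cS^ne_0\|_X\ge\frac12\|e_0\|_X$ for all $n\le e^{c_0\omega}$. For
$d\ge2$ the same inequality holds for a suitable $f$ in the medium of
Lemma~\ref{lem:quasi}, at the frequencies $\omega=\lambda'$.
\end{proposition}

\begin{proof}
It suffices to find a real, compactly supported $u\ne0$ with
$\|f\|\le e^{-c_0\omega}\|u\|$. Indeed, $e_0=(u,0)$ is then the real part of
$\bx=(u,i\omega u)$, and $\|(\cG-i)\bx\|_X\le e^{-c_0\omega}\|e_0\|_X$. Applying
Lemma~\ref{lem:calc} to $(\mu(z)-1)/(z-i)$ gives
$\|(I-\cS)e_0\|_X\le Ce^{-c_0\omega}\|e_0\|_X$. Since $\cS$ is power bounded,
$\|\cS^ne_0-e_0\|_X\le Cne^{-c_0\omega}\|e_0\|_X$.

For $d\ge2$ take $u=\psi$. For $d=1$ let $c$ be even. Starting from $0$,
alternate layers with $c=1$ and $c=2$, each of thickness $\pi c/(2\omega)$. Use
$\lfloor\omega/(3\pi)\rfloor$ pairs of layers, which fit in $[0,1/2]$, and set
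$c=1$ beyond them. Consider the even solution of the homogeneous equation with
value $1$ at $0$. Each pair of layers multiplies its Cauchy data by $-1/2$.
Cutting this solution off smoothly in $1/2<|x|<3/4$ gives $u$.
\end{proof}

\section{Summary and Future Work}\label{sec:summary}
For impedance problems, the worst-case error of the GMRES-accelerated WaveHoltz
iteration after $n\ge\omega^d$ steps is $(C\omega^d/n)^{n/d}$, up to the value
of $C$. Trapping can make the fixed point iteration exponentially slow, but it
cannot push the GMRES count for a fixed tolerance beyond the order $\omega^d$.

Three questions are left open. First, a bound at every frequency for bounded
measurable coefficients is proved here for $d=1$, and it is false for $d\ge3$ by
Remark~\ref{rem:filonov}. For $d=2$ we prove it only for Lipschitz coefficients,
and otherwise only outside the exceptional set of Theorem~\ref{thm:most}.
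Second, our extremal medium is anisotropic when $d\ge3$. We have not shown that
a scalar sound speed can force $\omega^d$ steps in those dimensions. Third, the
analysis assumes exact wave solves and exact arithmetic. It would be useful to
know how much of it survives time discretization and restarts.

\appendix
\section{Proof of Lemma~\ref{lem:filter}}\label{app:filter}
The decay and the values at $0$ and $\pm i$ follow from \eqref{eq:mu}. For real
$t$, the product formula for the sine gives
\[
|\mu(it)|=\frac{(1+3t^2)|\sin\pi t|}{2\pi|t|\,|1-t^2|}
=\frac{1+3t^2}2\prod_{k\ge2}\Big|1-\frac{t^2}{k^2}\Big| .
\]
For $|t|<2$ the logarithm of this expression is strictly concave in $t^2$. Its
derivative with respect to $t^2$ at $t^2=1$ is
$\frac34-\sum_{k\ge2}(k^2-1)^{-1}=0$. So $|\mu(it)|<1$ for $|t|<2$, $t\ne\pm1$.
For $|t|\ge2$ we have $|\mu(it)|\le13/(12\pi)<1$. The maximum principle gives
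$|\mu|<1$ in the open left half-plane.

\section{Proof of Lemma~\ref{lem:quasi}}\label{app:medium}
We deform the spherical Laplacian so that its frequencies become nearly linear
in the quantum numbers, with rationally independent coefficients.

\subsection{A Separable Model}
For $1\le j\le d-1$ let $\alpha_j=2^{j/d}$ and
$\beta_j=\alpha_1+\dots+\alpha_j$, and put $\beta_0=0$. In the variables
$\vartheta\in\R/2\pi\mathbb Z$ and $t_j\in(-1,1)$ define
$L_0=-\partial_\vartheta^2$ and
\[
L_j=-\frac{\alpha_j^2}{\varrho_j}\,\partial_{t_j}
\big((1-t_j^2)\varrho_j\,\partial_{t_j}\big)+\frac{L_{j-1}}{1-t_j^2},
\qquad\varrho_j=(1-t_j^2)^{\beta_{j-1}/(2\alpha_j)} .
\]
The operator $L_{d-1}$ is elliptic, annihilates constants, and is symmetric for
the density $\varrho_1\cdots\varrho_{d-1}$.

Suppose $L_{j-1}\Psi=\kappa(\kappa+\beta_{j-1})\Psi$ with $\kappa>0$. Write
$t=t_j$ and $\alpha=\alpha_j$. Differentiation shows that $L_j$ maps
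$\Psi\,(1-t^2)^{\kappa/(2\alpha)}P(t)$ to a function of the same form, with $P$
replaced by
\[
-\alpha^2(1-t^2)P''+\alpha(2\kappa+\alpha+\beta_j)\,tP'
+\kappa(\kappa+\beta_j)P .
\]
This map is triangular on polynomials, with the distinct diagonal entries
$(\kappa+k\alpha)(\kappa+k\alpha+\beta_j)$, $k\ge0$. It therefore has a real
polynomial eigenfunction of each degree. Given integers $\ell\ge1$ and
$k_j\ge0$, put $\kappa_j=\ell+k_1\alpha_1+\dots+k_j\alpha_j$. By induction there
are polynomials $P_j$ of degree $k_j$ such that
\[
\Psi=\cos(\ell\vartheta)\prod_{j=1}^{d-1}F_j(t_j),\qquad
F_j(t)=(1-t^2)^{\kappa_{j-1}/(2\alpha_j)}P_j(t),
\]
is an eigenfunction of $L_{d-1}$ with eigenvalue
$\lambda'^2=\kappa_{d-1}(\kappa_{d-1}+\beta_{d-1})$.

\subsection{Density of the Frequencies}
We use the classical transference argument \cite{Cassels}. For $N\ge1$ the
convex body
\[
\mathcal C=\{(\ell,k)\in\R^d:|k_j|\le N,\ |\ell+k\cdot\alpha|\le N^{1-d}\}
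\]
has volume $2^d$. If a nonzero integer point lies in $\delta\mathcal C$, then
$\ell+k\cdot\alpha$ is a nonzero algebraic integer in $\mathbb Q(2^{1/d})$. Its
norm is at least $1$ and at most $C\delta^d$ in modulus. So the first minimum of
$\mathcal C$ is at least $c_0$. By Minkowski's second theorem the last minimum
is at most $C$, and every translate of a fixed dilate of $\mathcal C$ contains
an integer point.

Fix a small $\epsilon>0$, and take $N$ to be a small multiple of
$\epsilon\lambda$. For every large $\lambda$ we obtain integers with
\[
0\le k_j\le\epsilon\lambda,\qquad|\ell-\lambda|\le C\epsilon\lambda,\qquad
|\lambda'-\lambda|\le C_\epsilon\lambda^{1-d}.
\]

\subsection{Localization and Embedding}
A polynomial $P$ of degree $k$ satisfies
$\max_{[-1,1]}(|P|+|P'|)\le C^{k+1}\|P\|_{L^2(-1/4,1/4)}$. The exponent in $F_j$
lies between $\lambda/8$ and $\lambda$. Comparing $1-t^2\le3/4$ for $|t|\ge1/2$
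with $1-t^2\ge15/16$ for $|t|\le1/4$, we get
\[
|F_j(t)|+|F_j'(t)|\le C^{\epsilon\lambda+1}\lambda\,(4/5)^{\lambda/8}
\|F_j\|_{L^2(-1/4,1/4)},\qquad\tfrac12\le|t|\le\tfrac34 .
\]
For small $\epsilon$ the factor on the right is exponentially small. Cutting
$\Psi$ off in each $t_j$ between $|t_j|=1/2$ and $|t_j|=3/4$, and normalizing,
produces a quasimode with error $e^{-c_0\lambda}$.

Put $\xi_j=\int_{-1}^{t_j}\varrho_j$. For a small $\delta>0$ the map
\[
x=\delta\big(\sqrt{\xi_1}\cos\vartheta,\ \sqrt{\xi_1}\sin\vartheta,\
\xi_2,\dots,\xi_{d-1}\big)
\]
embeds $\{\max_j|t_j|\le3/4\}$ in the unit ball. It carries the density
$\varrho_1\cdots\varrho_{d-1}$ to a constant multiple of Lebesgue measure. It
therefore carries $L_{d-1}$ to $-\nabla\cdot(a\nabla)$ with $a$ smooth and
positive definite. Extending $a$ to the ball proves the lemma, except for the
scalar coefficient in two dimensions.

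\subsection{A Scalar Coefficient for $d=2$}
With $\alpha=\sqrt2$ and $t_1=\tanh\alpha y$ we have
$L_1=-\cosh^2(\alpha y)(\partial_y^2+\partial_\vartheta^2)$. Use polar
coordinates with $|x|=e^{y-3}$. Let $c$ be smooth and positive, with
$c=|x|\cosh\alpha y$ for $|y|\le2$. On this annulus $L_1=-c^2\Delta$, and
\[
-\nabla\cdot\big(c^2\nabla(v/c)\big)=c^{-1}(L_1+Q)v,\qquad Q=c\,\Delta c .
\]
Extend $Q(y)$ to a smooth compactly supported function on $\R$.

The operator $\cosh^2(\alpha y)(\ell^2-\partial_y^2)$, with form domain
$H^1(\R)$, is self-adjoint with compact resolvent on
$L^2(\R,\sech^2(\alpha y)\,dy)$. It has the eigenvalue found above. After adding
$Q$ it has an eigenvalue within $\|Q\|_\infty$ of that one, which we again call
$\lambda'^2$. Then still $|\lambda'-\lambda|\le C/\lambda$. A real normalized
eigenfunction $F$ satisfies
\[
F''=\big(\ell^2-(\lambda'^2-Q)\sech^2(\alpha y)\big)F,
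\]
and the coefficient is at least $\ell^2/4$ for $|y|\ge1$. Since
$\|F\|_{H^1}\le C\lambda$, the maximum principle gives
$|F(y)|\le C\lambda e^{-\ell(|y|-1)/2}$ there. By the equation, $F'$ is also
exponentially small for $3/2\le|y|\le2$. Cutting off
$c^{-1}F(y)\cos\ell\vartheta$ in that region, and normalizing, gives $\psi$.
\qed

\end{document}
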